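\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbbn}{\mathbb{N}}

\begin{document}
\title{Strongly Polynomial Sequences by Counting Subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sequence of finite structures is strongly polynomial when the number of
solutions of each quantifier-free formula depends polynomially on the index.
Goodall, Ne\v{s}et\v{r}il and Ossona de Mendez proved that quantifier-free
interpretations preserve this property, that they produce strongly polynomial
sequences from sums of marked transitive tournaments, and that all strongly
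polynomial sequences of graphs of bounded degree arise from such sums.

We give a short self-contained proof. The first two statements come from
sorting tuples by the set of elements they use. The third comes from one
inclusion--exclusion formula for the number of components of a given type.
We also determine how fast the maximum degree must grow in a strongly
polynomial sequence if it is unbounded.
\end{abstract}

\noindent
{\bf Subject classification} Primary: 05C31, 05C60. Secondary: 03C13.

\section{Introduction}

One way to see that the number of proper $n$-colourings of a graph is a
polynomial in $n$ is to choose first the set of colours that will be used. A set
of $m$ colours can be chosen in $\binom nm$ ways, and the number of colourings
using exactly these colours does not depend on $n$. This argument goes back to
Birkhoff~\cite{B12}.

De la Harpe and Jaeger~\cite{dlHJ95} studied the sequences $(G_n)$ that share
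with the complete graphs the property that ${\rm hom}(F,G_n)$ is a polynomial in
$n$ for each graph $F$, and described them by means of subgraph counts. Garijo,
Goodall and Ne\v{s}et\v{r}il~\cite{GGN} found further constructions. Goodall,
Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{GNO} then unified the subject. Their
main result has two halves. Quantifier-free interpretation, applied to a
strongly polynomial sequence and in particular to a ``basic'' sequence, yields a
strongly polynomial sequence \cite[Corollaries 4.6 and 5.1]{GNO}. Conversely,
for graphs of bounded degree, the interpretations of basic sequences are the
only examples \cite[Theorem 5.3]{GNO}. We prove both halves in full, as
Theorems~\ref{thm:int} and~\ref{thm:bounded}.

In~\cite{GNO}, which contains the only earlier proof known to us, the first half
is reached in stages. Formula counts are converted into homomorphism counts by a
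normal form and two M\"obius inversions. This gives closure under strong sums,
which is applied to basic sequences, and an inductively defined translation of
formulas then deals with interpretations. We replace this whole chain by a
single use of Birkhoff's argument (Lemma~\ref{lem:support}). Homomorphisms are
needed only to compare the two usual definitions of a strongly polynomial
sequence, and for that it is enough to multiply out a product
(Proposition~\ref{prop:hom}).

For the second half, the proof in~\cite{GNO} estimates the number of copies of
each connected graph and deduces that only finitely many connected graphs occur
as induced subgraphs. It then removes the maximal ones by induction, which
requires the remaining sequence to be strongly polynomial at each step. We count
the components directly, by formula~\eqref{eq:sieve}. The estimate, the
maximality argument and the induction all become unnecessary.

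The tools are classical. Sorting maps by their images is used for generalized
colourings in~\cite{KMZ} and for branched trees in~\cite{GGN}, and Ramos and
White~\cite{RW} obtain related counts, for large $n$, in graph sequences with
compatible symmetric group actions. Proposition~\ref{prop:hom} combines
Whitney's logical expansion~\cite{W32} with the correspondence of Chandra and
Merlin~\cite{CM} between conjunctions and homomorphisms; similar expansions
appear in~\cite{ChM,DRW,GGN}. The idea of obtaining finiteness by counting the
roots of a polynomial is taken from~\cite{GNO}, where it is applied to subgraphs
rather than to components. No result from these papers is assumed below.

\section{Preliminaries}

\subsection{Relational structures}

Signatures are finite and relational, and formulas may use equality. A structure
$\mathbf A$ has a finite, possibly empty, domain $A$. We write $\mathbf A[X]$
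for the substructure induced on $X\subseteq A$, and put
$$
s(\mathbf F,\mathbf A)=|\{X\subseteq A:\ \mathbf A[X]\cong\mathbf F\}|.
$$
For a formula $\phi(x_1,\dots,x_r)$, the set of tuples in $A^r$ satisfying it is
$\phi(\mathbf A)$. We abbreviate ``quantifier-free'' to QF.

A graph is a structure with one symmetric binary relation. It makes no
difference in what follows whether loops are allowed. For a set $X$ of vertices,
$N(X)$ is the set of vertices outside $X$ that have a neighbour in $X$. Sums and
integer multiples of graphs denote disjoint unions.

\subsection{Sequences of relational structures}

Sequences are indexed by $\bbbn=\{1,2,\dots\}$. A function of $n$ is called
{\em polynomial} if it agrees with one polynomial at {\em every} $n\in\bbbn$.

\begin{definition}[\cite{GNO}]\label{def:sp}
A sequence $(\mathbf A_n)$ of structures with a common signature is
{\em strongly polynomial} if $|\phi(\mathbf A_n)|$ is polynomial for each QF
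formula $\phi$.
\end{definition}

The next statement, part of \cite[Theorem 2.5]{GNO}, shows that this agrees with
the definition by homomorphisms. The proofs of Theorems~\ref{thm:int}
and~\ref{thm:bounded} do not use it.

\begin{proposition}\label{prop:hom}
A sequence $(\mathbf A_n)$ is strongly polynomial if and only if
${\rm hom}(\mathbf F,\mathbf A_n)$ is polynomial for each structure $\mathbf F$.
\end{proposition}

\begin{proof}
Let $\gamma(x_1,\dots,x_r)$ be a conjunction, possibly empty, of atomic
formulas. Form a structure $\mathbf F_\gamma$ by taking the variables as
elements, identifying them as the equalities of $\gamma$ require, and imposing
the relations listed in $\gamma$. Then
$|\gamma(\mathbf A)|={\rm hom}(\mathbf F_\gamma,\mathbf A)$. Every structure is
isomorphic to some $\mathbf F_\gamma$, which proves one direction.

For the other, write a QF formula $\phi$ using $\neg$ and $\wedge$. Truth values
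in $\{0,1\}$ satisfy $[\neg\psi]=1-[\psi]$ and
$[\psi\wedge\psi']=[\psi][\psi']$. Multiplying out gives a finite sum
$[\phi]=\sum_\gamma a_\gamma[\gamma]$ with integer coefficients. Summing over
$A^r$, we get
$|\phi(\mathbf A)|=\sum_\gamma a_\gamma\,{\rm hom}(\mathbf F_\gamma,\mathbf A)$.
\end{proof}

If the $\mathbf A_n$ are graphs, it suffices to test graphs $\mathbf F$, since
symmetrizing the relation of $\mathbf F$ does not change the count. If they are
loopless, then an $\mathbf F$ with a loop gives zero and can be ignored.

\section{Basic structures}

The {\em strong sum} $\mathbf A\oplus\mathbf A'$ is the disjoint union of
$\mathbf A$ and $\mathbf A'$, formed after making their signatures disjoint. A
{\em mark} of a structure is a unary relation that holds at all its elements.
Let $\mathbf E$ be a marked singleton, and let $\mathbf T_N$ be a marked
transitive tournament, that is, a marked strict linear order, on $N\geq0$
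elements.

\begin{definition}[\cite{GNO}]
A {\em basic sequence} is a sequence of the form
$$
\mathbf B_n=\mathbf E\oplus\dots\oplus\mathbf E\oplus
\mathbf T_{Q_1(n)}\oplus\dots\oplus\mathbf T_{Q_k(n)},
$$
with a fixed number of summands of each kind, where the $Q_i$ are non-constant
polynomials taking non-negative integer values on $\bbbn$.
\end{definition}

Each summand has its own mark, and linear orders of equal size are isomorphic.
So the isomorphism type of $\mathbf B_n[X]$ records exactly which singletons lie
in $X$ and how many elements $X$ takes from each tournament. Consequently, if
$\mathbf F$ is an induced substructure of some term of the sequence, with $m_i$
elements in the $i$th tournament, then
\begin{equation}\label{eq:basic}
s(\mathbf F,\mathbf B_n)=\prod_{i=1}^k\binom{Q_i(n)}{m_i}
\qquad\text{for all }n\in\bbbn.
\end{equation}
This is polynomial, because the polynomial $\binom xm$ gives the correct value
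$0$ at $x=0,\dots,m-1$. For every other isomorphism type $\mathbf F$, the count
is identically zero.

\section{Interpretations and supports}

\begin{definition}[\cite{GNO}]
A {\em QF-interpretation scheme} $I$ of $\lambda$-structures in
$\kappa$-structures consists of an exponent $p\geq1$ and QF formulas in the
signature $\kappa$: a formula $\rho_0$ in $p$ variables, and a formula $\rho_R$
in $pa$ variables for each $R\in\lambda$ of arity $a$. For a $\kappa$-structure
$\mathbf A$, the $\lambda$-structure $I(\mathbf A)$ has domain
$\rho_0(\mathbf A)\subseteq A^p$, and $R(\mathbf v_1,\dots,\mathbf v_a)$ holds
in it when $\mathbf A\models\rho_R(\mathbf v_1,\dots,\mathbf v_a)$.
\end{definition}

\begin{lemma}\label{lem:support}
Let $I$ be such a scheme and let $\phi$ be a QF formula in $r$ variables in the
signature $\lambda$. There are integers $w(\mathbf F)\geq0$ such that, for every
$\kappa$-structure $\mathbf A$,
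\begin{equation}\label{eq:support}
|\phi(I(\mathbf A))|=\sum_{\mathbf F}w(\mathbf F)\,s(\mathbf F,\mathbf A),
\end{equation}
where $\mathbf F$ runs over the finitely many isomorphism types of
$\kappa$-structures with at most $pr$ elements.
\end{lemma}

\begin{proof}
A member of $\phi(I(\mathbf A))$ is a list of $pr$ elements of $A$. Call the set
$X$ of these elements its {\em support}. Since $\phi$ and the formulas of $I$
have no quantifiers, a list of elements of $X$ belongs to $\phi(I(\mathbf A))$
if and only if it belongs to $\phi(I(\mathbf A[X]))$. The number of members with
support $X$ is therefore $w(\mathbf A[X])$, where $w(\mathbf F)$ counts the
members of $\phi(I(\mathbf F))$ whose support is all of $F$. This number depends
only on the isomorphism type of $\mathbf F$. Now sum over $X$.
\end{proof}

\begin{theorem}\label{thm:int}
Let $(\mathbf A_n)$ be a basic sequence or any strongly polynomial sequence, and
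let $I$ be a QF-interpretation scheme in its signature. Then $(I(\mathbf A_n))$
is strongly polynomial.
\end{theorem}

\begin{proof}
By~\eqref{eq:support}, it is enough that each $s(\mathbf F,\mathbf A_n)$ be
polynomial. For a basic sequence this is~\eqref{eq:basic}. For a strongly
polynomial sequence it holds because, with $m=|F|$, the number
$m!\,s(\mathbf F,\mathbf A_n)$ counts the solutions of the QF condition
``$x_1,\dots,x_m$ are distinct and induce a structure isomorphic to
$\mathbf F$''.
\end{proof}

\section{Sequences of bounded degree graphs}

\begin{theorem}\label{thm:bounded}
For a sequence $(G_n)$ of graphs, all of maximum degree at most $D$, the
following are equivalent:
\begin{itemize}
\item[(i)] $(G_n)$ is strongly polynomial;
\item[(ii)] $G_n\cong\sum_{i=1}^kP_i(n)H_i$ for all $n$, for some graphs
$H_1,\dots,H_k$ and polynomials $P_1,\dots,P_k$ taking non-negative integer
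values on $\bbbn$;
\item[(iii)] $G_n\cong I(\mathbf B_n)$ for all $n$, for some QF-interpretation
scheme $I$ and basic sequence $(\mathbf B_n)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $H$ be a connected graph on $h\geq1$ vertices, and let
$c_H(n)$ be the number of components of $G_n$ isomorphic to $H$. A set $X$
inducing a copy of $H$ is a component exactly when $N(X)=\emptyset$. Hence
\begin{equation}\label{eq:sieve}
c_H(n)=\sum_{X:\,G_n[X]\cong H}\ \sum_{Y\subseteq N(X)}(-1)^{|Y|}
=\sum_{j=0}^{Dh}\frac{(-1)^j}{h!\,j!}\,|\phi_j(G_n)|.
\end{equation}
Here the QF formula $\phi_j$ says that $x_1,\dots,x_h,y_1,\dots,y_j$ are
distinct, that the $x$'s induce a graph isomorphic to $H$, and that each $y$ is
adjacent to one of the $x$'s. The sum stops at $Dh$ because $|N(X)|\leq Dh$.
Thus $c_H$ is polynomial.

The order of $G_n$ is polynomial too, say of degree at most $d$. As
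$0\leq c_H(n)\leq|V(G_n)|$, every $c_H$ has degree at most $d$. So $c_H$ is
identically zero unless $H$ is isomorphic to one of the finitely many components
of $G_1,\dots,G_{d+1}$. The decomposition $G_n\cong\sum_Hc_H(n)H$ gives (ii).

(ii)$\Rightarrow$(iii). If $P_i$ is constant, replace $H_i$ by $P_iH_i$ and
$P_i$ by $1$. Let $H=H_1+\dots+H_k$. Let $\mathbf B_n$ have a summand
$\mathbf E$ with mark $U_v$ for each vertex $v$ of $H$. For each $i$, give it a
further summand with mark $W_i$, equal to $\mathbf E$ if $P_i=1$ and to
$\mathbf T_{P_i(n)}$ otherwise. Define $I$, with exponent $2$ and adjacency
relation $R$, by
\begin{align*}
\rho_0(x,y):&\quad\bigvee_{i=1}^k\ \bigvee_{v\in V(H_i)}
   \bigl(U_v(x)\wedge W_i(y)\bigr),\\
\rho_R(x,y,x',y'):&\quad(y=y')\wedge\bigvee_{(u,v):\,uv\in E(H)}
   \bigl(U_u(x)\wedge U_v(x')\bigr).
\end{align*}
Each of the $P_i(n)$ elements $y$ marked $W_i$ contributes one copy of $H_i$,
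and no edge joins two different copies. Thus $I(\mathbf B_n)\cong G_n$.

(iii)$\Rightarrow$(i) is a case of Theorem~\ref{thm:int}.
\end{proof}

\begin{remark}
The statement itself requires that empty tournaments be allowed. Suppose that
$K_1+(n-1)K_2\cong I(\mathbf B_n)$. By~\eqref{eq:support}, the number $2(n-1)$
of ordered adjacent pairs is a sum of products of the form~\eqref{eq:basic}.
These have positive leading coefficients, so one of them has degree $1$ and
equals some $Q_i(n)$. They are all non-negative at $n=1$, so $Q_i(1)=0$.
\end{remark}

\section{Going further}

The proof of the main result is complete. We add two complements.

\subsection{Generalized basic sequences}

Given a strongly polynomial sequence $(\mathbf A_n)$, let
$\mathbf T\langle\mathbf A\rangle_N$ be the disjoint union of
$\mathbf A_1,\dots,\mathbf A_N$, with a new mark and a new binary relation
$S=\bigcup_{i<j}A_i\times A_j$. A {\em generalized basic sequence} is a strong
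sum of finitely many sequences, each of them either constant or of the form
$(\mathbf T\langle\mathbf A\rangle_{Q(n)})$, with $Q$ as in a basic sequence.
Lemma~\ref{lem:support} also yields \cite[Theorem 7.4]{GNO}. The nested sum
below is adapted from the proof given there.

\begin{theorem}
Every QF-interpretation of a generalized basic sequence $(\mathbf C_n)$ is
strongly polynomial.
\end{theorem}

\begin{proof}
By~\eqref{eq:support}, we need only show that each $s(\mathbf F,\mathbf C_n)$ is
polynomial. We have
$$
s(\mathbf F,\mathbf C'\oplus\mathbf C'')
=\sum s(\mathbf F',\mathbf C')\,s(\mathbf F'',\mathbf C''),
$$
summed over the finitely many pairs of isomorphism types with
$\mathbf F'\oplus\mathbf F''\cong\mathbf F$. So we may treat each summand
separately, and constant summands are trivial.

Suppose that $\mathbf F$ is an induced substructure of some
$\mathbf T\langle\mathbf A\rangle_M$. Its relation $S$ determines its non-empty
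intersections $\mathbf F_1,\dots,\mathbf F_t$ with the blocks $\mathbf A_i$, and
their order. Hence, for all $N\geq0$,
$$
s(\mathbf F,\mathbf T\langle\mathbf A\rangle_N)
=\sum_{1\leq i_1<\dots<i_t\leq N}\ \prod_{j=1}^ts(\mathbf F_j,\mathbf A_{i_j}).
$$
This equals $g_t(N)$, where $g_0=1$ and
$g_j(N)=\sum_{i=1}^Ng_{j-1}(i-1)\,s(\mathbf F_j,\mathbf A_i)$. The partial sums
of a polynomial are given by a polynomial for all $N\geq0$, so the same is true
of each $g_j$. Finally put $N=Q(n)$.
\end{proof}

\subsection{Slowly growing degrees}

Counting roots also shows that the hypothesis of Theorem~\ref{thm:bounded} on
the maximum degree $\Delta$ can be relaxed, for instance to $\Delta(G_n)=o(n)$.
Loops are not counted in degrees.

\begin{proposition}\label{prop:gap}
Let $(G_n)$ be a strongly polynomial sequence of graphs whose order is a
polynomial of degree $d$. If $\Delta(G_n)\leq n-d-2$ for all but finitely many
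$n$, then $\Delta(G_n)$ is bounded.
\end{proposition}

\begin{proof}
Choose $k\geq1$ larger than $\Delta(G_n)$ for each exceptional $n$, and let
$f(n)$ count the tuples $(x,y_1,\dots,y_k)$ of distinct vertices of $G_n$ in
which $x$ is adjacent to every $y_i$. Then $f$ is polynomial and
$f(n)=O(n^{d+k})$, so its degree is at most $d+k$. For $n=1,\dots,d+k+1$ we have
$\Delta(G_n)<k$, and hence $f(n)=0$. Therefore $f=0$, which means that
$\Delta(G_n)<k$ for all $n$.
\end{proof}

The bound is best possible for every $d\geq1$. Take
$G_n=\binom{n-1}{d-1}K_{n-d}$, understood to be empty for $n\leq d$. If $F$ is a
non-empty connected graph with chromatic polynomial $\chi_F$, then
${\rm hom}(F,G_n)=\binom{n-1}{d-1}\chi_F(n-d)$ for all $n\in\bbbn$. Homomorphism
counts are multiplicative over the components of $F$, so $(G_n)$ is strongly
polynomial by Proposition~\ref{prop:hom}. Its order has degree $d$, and
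$\Delta(G_n)=n-d-1$ for $n>d$.

\section{Conclusion and open problems}

The bound on degrees enters the proof of Theorem~\ref{thm:bounded} at one point
only: it makes the length of the last sum in~\eqref{eq:sieve} independent
of~$n$. It is asked in~\cite{GNO} whether every strongly polynomial sequence in
which each graph is an induced subgraph of the next is a QF-interpretation of a
generalized basic sequence. We do not answer this question, and Bogart and
Jim\'enez-Salazar~\cite{BJ} report that the general classification is still
open. By Theorem~\ref{thm:bounded} and Proposition~\ref{prop:gap}, a
counterexample whose order has degree $d$ must satisfy $\Delta(G_n)\geq n-d-1$
for infinitely many~$n$.

\end{document}
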